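\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Call}{\mathsf{Call}}
\newcommand{\bmax}{\beta_{\max}}

\begin{document}
\title{Unbiased Partition Function Estimation Using Analog Processors with Unknown Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a thermal analog sampler, such as a quantum annealer operated as a Gibbs sampler, can estimate the partition function $Z$ of an Ising model without systematic error even though it does not realize the programmed Hamiltonian. The processor may add an unknown program-independent error Hamiltonian, with arbitrary many-body terms and strength $w$ per spin. It may also add fresh noise of known distribution and size $\eta$ to each of its $M$ programmable coefficients. Two feedback rules cancel both errors exactly, with no extra qubits and without learning the error Hamiltonian. For $N$ spins on a bounded-degree graph, $O(N/\varepsilon^2)$ calls give $\ln Z$ within $\varepsilon$ simultaneously at all temperatures above a fixed one, provided the errors are local and below an $N$-independent threshold set by a susceptibility. Existing guarantees of this order require errors that vanish as $N$ grows, and averaging over random gauges leaves an error in $\ln Z$ proportional to $N$. With no assumption on the model, the cost rises by at most a factor $e^{Nw^2+4M\eta^2}$, and a factor $e^{\Omega(Nw^2)}$ is unavoidable for black-box Hamiltonians. All results are theorems about this processor model; we report no hardware or numerical data.
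\end{abstract}

\maketitle

\section{Introduction}

The equilibrium thermodynamics of $N$ classical spins with Hamiltonian $H$ is determined by the partition function
\begin{equation}
Z(\beta)=\sum_{x\in\{\pm1\}^N}e^{-\beta H(x)},
\end{equation}
where $\beta$ is the inverse temperature and $k_B=1$. It normalizes the Gibbs distribution $\pi_\beta(x)=e^{-\beta H(x)}/Z(\beta)$. For general Ising models even approximating $Z$ is NP-hard~\cite{JS}, so practical methods estimate it from samples.

Quantum annealers are a fast source of samples, and in suitable regimes their output is close to a Gibbs distribution~\cite{Vuffray,Nelson}. Le and Pelofske~\cite{LP} pooled the energies measured on D-Wave processors into a histogram and read it as a density of states. They reached a logarithmic relative error of $7.6\times10^{-6}$ on a $25$-spin model. Their estimate passes through the true value as the controls are swept, and the best settings were found by comparison with exact enumeration. They give no error bound, and they leave open whether the approach extends to thousands of spins. Li, Yao and Qiu~\cite{LYQ} give an unbiased estimator for a unitary reverse anneal. Its variance grows exponentially with $N$ in their benchmarks, and they defer the treatment of noise.

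For an ideal Gibbs sampler the problem is well understood~\cite{SVV,Kol,HKLYZ,Guo}. Guo et al.~\cite{Guo} use $O(q\varepsilon^{-2}\log h)$ samples, where $q$ bounds the logarithm of the partition ratio and $h$ bounds the mean energy. They prove this optimal over a broad range of parameters when only energies are observed. For a sparse $\pm J$ model at fixed temperature, $q=O(N)$. These guarantees assume that each of the $S$ samples is within total variation distance $O(1/S)$ of the Gibbs distribution. An analog processor makes an error of fixed size on every spin and coupler~\cite{Albash}, so at large $N$ it violates this assumption.

The usual remedies are partial. Random spin-reversal (gauge) transformations~\cite{Boixo} remove a bias only to first order. Calibration~\cite{Perdomo} corrects terms that are static, measured and programmable. A neural network trained on annealer output can serve as an exact Metropolis proposal~\cite{Scriva,Jwa}, but the sampling is then done by the classical network.

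In this study we cancel the errors by feedback. A run of the processor with nothing programmed is a sample of the error itself. Choosing the next gauge from this sample and the current configuration makes the ideal Gibbs distribution exactly stationary. A second rule does the same for noise that changes from call to call. To our knowledge this gives the first guarantee for partition function estimation from an unencoded analog sampler whose errors stay constant as $N$ grows. The number of calls has the same order as for a noiseless sampler.

The closest earlier idea is noise-directed adaptive remapping~\cite{NDAR}, an optimization heuristic that re-gauges the best known solution onto a fixed attractor of the noise. We re-gauge onto a random sample of the noise, which is what yields exactness. Our construction also draws on Nishimori's sum over gauges~\cite{Nishimori}, on data augmentation~\cite{TW,LWK}, and on auxiliary draws that cancel an unknown factor~\cite{Murray}. The second rule is modeled on the proximal sampler~\cite{LST}, with the hardware supplying part of the randomness. The gap estimate adapts the trickle-down argument~\cite{Oppenheim,CE}.

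\section{Methods}

Our goal is an estimate $Z^*(\beta)$ with $|\ln Z^*(\beta)-\ln Z(\beta)|\le\varepsilon$ for all $\beta\in[0,\bmax]$ at once. An Ising Hamiltonian has mean zero over configurations, so $\ln Z\ge N\ln2$. The logarithmic relative error used in Ref.~\cite{LP} is then at most $\varepsilon/(N\ln 2)$. Let $R$ be a positive upper bound on $\max H-\min H$. On a bounded-degree graph with bounded coefficients, $R=O(N)$.

We write $g\circ z$ for the componentwise product, $z^a=\prod_{i\in a}z_i$ for a set of spins $a$, and $z^{(i)}$ for $z$ with spin $i$ flipped.

\subsection{Classical Estimators of the Partition Function}

Wang-Landau sampling~\cite{WL} and multiple histogram reweighting~\cite{FS} reconstruct the density of states from a chain whose weights are known. We build on annealed importance sampling~\cite{Jarzynski,Neal}, which needs only a Markov kernel that preserves $\pi_\beta$ at each temperature. Our task is to make such a kernel out of a faulty processor.

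\subsection{Analog Processor Model}

Energies on the processor are measured in units of its temperature. Let $\mathcal P$ be the set of its $M$ programmable terms, that is, its sites and couplers. A \emph{call} with program $F$ returns a configuration $z$ with probability proportional to
\begin{equation}\label{eq:model}
\exp\Big[-F(z)-V(z)+\sum_{a\in\mathcal P}\xi_a z^a\Big].
\end{equation}

The \emph{persistent error} $V$ is an unknown real function that does not depend on $F$. It may contain flux offsets, stray couplings outside the hardware graph, and many-body terms. Its strength is any $w$ with $|V(z)-V(z^{(i)})|\le2w$ for all $z$ and $i$.

The \emph{fresh errors} $\xi_a$ are independent and are redrawn, unobserved, at each call. Each has a known symmetric law $p_a$ on $[-\eta,\eta]$. We define
\begin{equation}
q_F(z)\propto e^{-F(z)-V(z)},\qquad b=q_0 .
\end{equation}

Our programs are $\beta H(g\circ z)$, for a gauge $g\in\{\pm1\}^N$, plus a combination of programmable terms. If $H$ is native to the hardware graph, so are these programs. The proofs apply to any $H$ whose gauge transforms the processor accepts, pairwise or not.

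\subsection{Sampling with Gauge Feedback}

Suppose first that $\eta=0$, and let $x$ be the current configuration. An \emph{idle} call, with $F=0$, returns $u\sim b$. We set $g=x\circ u$, call the processor with $F(z)=\beta H(g\circ z)$, and move to $x'=g\circ z$.

These are the two conditional draws of the joint distribution
\begin{equation}\label{eq:joint}
\pi_\beta(x)\,b(g\circ x).
\end{equation}
Since $\sum_g b(g\circ x)=1$ for every $x$, the marginal of $x$ is exactly $\pi_\beta$, whatever $V$ is.

\subsection{Sampling with Noise Feedback}

For $\eta>0$ we replace each call by a corrected call $\Call(F,u)$, where $u$ is the previous raw output. It draws independent numbers $\zeta_a$ from the tilted laws
\begin{equation}\label{eq:tilt}
\Pr(d\zeta_a)\propto e^{2\zeta_a u^a}p_a(d\zeta_a),
\end{equation}
and returns the output of the processor for the program $F(z)-\sum_a\zeta_az^a$. The total perturbation $\zeta+\xi$ is never observed. Nevertheless it acts as a noisy measurement of $u$, and the processor samples the corresponding posterior. Hence the corrected call preserves $q_F$ (Lemma~\ref{lem:noise}). For $\eta=0$ it is an ordinary call.

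\subsection{Estimating the Partition Function from a Single Chain}

Fix integers $K\ge1$ and $n_0\ge0$, and put $\Delta=\bmax/K$ and $\beta_k=k\Delta$. The algorithm makes $n_0+2K$ calls.
\begin{enumerate}
\item Start from any $u$ and repeat $u\leftarrow\Call(0,u)$ a total of $n_0$ times. Draw $x_0$ uniformly.
\item For $k=1,\dots,K$, perform one \emph{round} at $\beta_k$:
\[
u\leftarrow\Call(0,u),\qquad g\leftarrow x_{k-1}\circ u,\qquad
u\leftarrow\Call\big(\beta_kH(g\circ\cdot),u\big),\qquad x_k\leftarrow g\circ u .
\]
\item For $\beta\in[0,\bmax]$ and $k=\lfloor\beta/\Delta\rfloor$, output
\begin{equation}\label{eq:est}
Z^*(\beta)=2^N\exp\Big[-\Delta\sum_{j<k}H(x_j)-(\beta-\beta_k)H(x_k)\Big].
\end{equation}
\end{enumerate}

\section{Results}

The first question is whether any systematic error remains. None does, however large the hardware errors are.

\begin{theorem}[Exact cancellation]\label{thm:exact}
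For every $H$ and $V$, a round at $\beta$ preserves the distribution $\nu_\beta(x,u)=\pi_\beta(x)b(u)$. If $\eta=0$, or if $u\sim b$ after step 1, then for every $K$
\[
\E Z^*(\beta)=Z(\beta)\qquad\text{for all }\beta\in[0,\bmax].
\]
\end{theorem}

The proof is in Appendix~\ref{app:exact}. It also shows that $Z^*(\beta_k)e^{\beta_kE}\,\mathbf 1[H(x_k)=E]$ is an unbiased estimate of the density of states at energy $E$. By Markov's inequality, $\ln Z^*(\beta)-t$ is a lower bound on $\ln Z(\beta)$ with probability at least $1-e^{-t}$. This check needs no ground truth and no convergence assumption.

The next question is how many calls are needed. The answer improves when the errors are local and the model does not respond strongly to them. We call $V$ \emph{$\ell$-local} if $V(z)=\sum_av_az^a$ with $|a|\le\ell$ and $\sum_{a\ni i}|v_a|\le w$ for all $i$. Let $S_i$ be the union of the terms of $V$ that contain $i$. Consider the distributions
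\begin{equation}\label{eq:realized}
q_{\beta,g,y}(z)\propto\exp\Big[-\beta H(g\circ z)-V(z)+\sum_{a\in\mathcal P}y_az^a\Big],
\qquad 0\le\beta\le\bmax,\quad |y_a|\le2\eta,
\end{equation}
for all gauges $g$. Every call of the algorithm samples one of them. The \emph{susceptibility} $\chi$ is the supremum, over these distributions, of the largest eigenvalue of the covariance matrix of either of the following:
\begin{itemize}
\item any family $O_1,\dots,O_N$ with $|O_i|\le1$ and $O_i$ a function of the spins in $S_i$;
\item the family $(z^a)_{a\in\mathcal P}$, which is omitted when $\eta=0$.
\end{itemize}

\begin{theorem}[Number of calls]\label{thm:cost}
Let $\gamma$ be chosen in either of two ways.
\begin{enumerate}
\item[(a)] For every $H$ and $V$, one may take $\gamma=\frac17e^{-Nw^2-4M\eta^2}$.
\item[(b)] One may take $\gamma=\frac1{12}$ if $V$ is $\ell$-local, $w\le\min\{\frac1{10},\frac1{2\ell}\}$, $\eta\le\frac1{20}$, and
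\begin{equation}\label{eq:threshold}
\chi\,(w^2+4\eta^2)\le\tfrac18 .
\end{equation}
\end{enumerate}
Let $0<\varepsilon,\delta\le1$ and $0<\theta\le\frac1{10}$, and take
\[
K\ge\frac{250\,\bmax R}{\gamma\,\varepsilon^2\delta},\qquad
n_0\ge\frac{N(1+2w)+\ln(1/\theta)}{\gamma}.
\]
Then $|\E Z^*(\beta)/Z(\beta)-1|\le\theta$ for every $\beta\in[0,\bmax]$, and with probability at least $1-\delta$,
\[
\sup_{0\le\beta\le\bmax}|\ln Z^*(\beta)-\ln Z(\beta)|\le\varepsilon .
\]
\end{theorem}

Appendices~\ref{app:gap} and~\ref{app:anneal} give the proof. On a bounded-degree graph at fixed $\bmax$ and $\delta$, part (b) gives $O(N/\varepsilon^2)$ calls at constant error strength. This is the order that is necessary even for a noiseless sampler when only energies are observed~\cite{Kol,Guo}. Part (a) gives a polynomial number of calls for every Ising model with $\bmax R$ polynomial in $N$, including NP-hard ones, as long as $Nw^2+M\eta^2=O(\log N)$.

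Equation~\eqref{eq:threshold} resembles the Harris criterion~\cite{Harris}: the variance of the disorder is multiplied by the susceptibility of the operators it couples to. The constant $\chi$ is independent of $N$ whenever the connected correlations in Eq.~\eqref{eq:realized} are uniformly summable. Appendix~\ref{app:chi} verifies this at high temperature. It also gives many-body models with $\chi\le2$ at all temperatures whose partition functions are NP-hard to approximate.

The effective temperature of an annealer is usually unknown. Without fresh noise, the same chain measures it at no extra asymptotic cost.

\begin{corollary}[Unknown temperature]\label{cor:temp}
Let $\eta=0$, and suppose the processor realizes $\kappa F+V$ for an unknown $\kappa\in[\frac12,2]$. Let $H$ be an Ising model with $\bmax R=O(N)$. Suppose $\gamma$ is admissible in Theorem~\ref{thm:cost} for $H$ up to $4\bmax$ and for $-\sum_ix_i$ up to $\beta=1$. Then $O(N/(\gamma\varepsilon^2))$ calls give $\ln Z$ within $\varepsilon$ on all of $[0,\bmax]$, with probability at least $3/4$.
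\end{corollary}

The proof is in Appendix~\ref{app:temp}. We next ask whether ordinary gauge averaging would have been enough. It fails already for independent spins.

\begin{proposition}[Random gauges leave an extensive error]\label{prop:open}
Let $H=-\sum_ix_i$, $V=-w\sum_iz_i$ and $\eta=0$. If each gauge is drawn uniformly at random instead of by feedback, then as $K\to\infty$,
\[
\ln Z^*(\beta)-\ln Z(\beta)\;\longrightarrow\;\tfrac N2\ln\big(1-\tanh^2\!\beta\,\tanh^2\!w\big)
\quad\text{in probability.}
\]
\end{proposition}

At $N=5000$, $\beta=1$ and $w=0.1$, this formula gives an underestimate of $Z$ by a factor above $10^6$, however many samples are taken. Accuracy $\varepsilon$ would require $w=O(\sqrt{\varepsilon/N})$. Reweighting does not scale either: even for known $V$, the weights $e^{V}$ at $\beta=0$ have relative variance $\cosh^{2N}w-1$. This example has $\chi\le1$, so Theorem~\ref{thm:cost}(b) solves it with $O(N/\varepsilon^2)$ calls.

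Finally, the exponential factor in Theorem~\ref{thm:cost}(a) cannot be removed without using some property of $H$.

\begin{theorem}[Black-box lower bound]\label{thm:lower}
Let $V=-w\sum_iz_i$ with $0<w\le1$, and let $\eta=0$. Consider adaptive algorithms that access $H$ through two kinds of queries: evaluations of $H$, and calls with programs $\beta H(g\circ\cdot)$ for $0\le\beta\le\bmax$. Suppose such an algorithm estimates $\ln Z(\bmax)$ within $1/5$, with probability at least $3/4$, for every function $H$ with range $R=N\ln2/\bmax$ or less. Then it makes at least $\frac12e^{Nw^2/12}$ queries in the worst case.
\end{theorem}

Theorem~\ref{thm:cost}(a) solves the same problem with $O(Ne^{Nw^2})$ queries, so the exponent is optimal up to a constant factor. Appendix~\ref{app:lower} proves the last two statements.

\section{Discussion and Conclusion}

We have shown that additive Hamiltonian errors need not bias thermodynamic estimates from an analog sampler. With feedback they affect only the correlation time of a Markov chain, and below the threshold~\eqref{eq:threshold} that time is bounded independently of $N$. Within the model~\eqref{eq:model}, this answers the scaling question of Ref.~\cite{LP}. It also replaces tuning against a known answer by an error bound that holds at all temperatures in the chosen range.

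Two extensions follow from the same proofs. If $\eta=0$, the error $V$ may drift between rounds along any sequence fixed in advance, provided each $V$ satisfies the hypotheses used. The reason is that each round preserves $\pi_\beta$ by itself. Also, a call may be an incompletely equilibrated reverse anneal started from $u$. If it preserves the Gibbs distribution of the Hamiltonian it realizes, and $u\sim b$ initially, the estimate is still unbiased.

The model has limits. It does not cover readout errors or errors that depend on the program, such as coupler gain errors and degeneracy lifting by a residual transverse field. In particular it does not describe the coherent nanosecond quenches of Ref.~\cite{LP}, and we do not claim to improve their measured $25$-spin accuracy. The law of the fresh noise must be known, the calls are sequential and require reprogramming, and our constants are not optimized. We count calls and claim no quantum speedup. The natural next steps are a hardware test and a feedback rule for program-dependent errors.

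\appendix

\section{Invariance and Unbiasedness}\label{app:exact}

For jointly distributed $(s,t)$, the \emph{two-step sampler} draws $t$ given $s$ and then a new $s$ given $t$. Its kernel is self-adjoint and positive semidefinite with respect to the law of $s$, which it preserves.

\begin{lemma}\label{lem:noise}
There are measures $r_a$ on $[-2\eta,2\eta]$, independent of $F$ and $u$, such that $\Call(F,\cdot)$ is the two-step sampler of the joint law
\[
q_F(u)\prod_{a\in\mathcal P}e^{y_au^a}r_a(dy_a).
\]
\end{lemma}

\begin{proof}
Put $y_a=\zeta_a+\xi_a$. Given $u$, the $y_a$ are independent. Fix $a$, drop the index, and write $s=u^a$. The pair $(\zeta,\xi)$ has law $c^{-1}e^{2\zeta s}p(d\zeta)p(d\xi)$. Since $p$ is symmetric, $c$ is the same for $s=\pm1$. Write $2\zeta=y+(\zeta-\xi)$ and average over the exchange $\zeta\leftrightarrow\xi$, which fixes $y$. For every bounded $\varphi$,
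\[
\E[\varphi(y)\mid u]=c^{-1}\iint\varphi(y)\,e^{ys}\cosh(\zeta-\xi)\,p(d\zeta)\,p(d\xi).
\]
So $y$ has law $e^{ys}r(dy)$, with $r$ independent of $s$. Under the stated joint law, $u$ given $y$ has probability proportional to $q_F(u)\exp(\sum_ay_au^a)$. By Eq.~\eqref{eq:model}, this is the distribution that the processor samples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Under $\nu_\beta$, the law of $u$ given $x$ is $b=q_0$. The first call of a round fixes $x$ and preserves this law, by Lemma~\ref{lem:noise}. In the coordinates $(g,u)$ with $g=x\circ u$, the distribution $\nu_\beta$ reads $\pi_\beta(g\circ u)b(u)$. So the law of $u$ given $g$ is $q_F$ with $F=\beta H(g\circ\cdot)$. The second call fixes $g$ and preserves this law. Thus the round preserves $\nu_\beta$.

Write $\nu_k=\nu_{\beta_k}$ and $Z_k=Z(\beta_k)$, and let $s_k=(x_k,u_k)$ be the state after round $k$. Define
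\begin{equation}
\omega_k(s)=\frac{\nu_k(s)}{\nu_{k-1}(s)}=e^{-\Delta H(x)}\frac{Z_{k-1}}{Z_k},\qquad
W_k=\prod_{j=1}^k\omega_j(s_{j-1})=\frac{Z^*(\beta_k)}{Z_k}.
\end{equation}
Suppose $s_0\sim\nu_0$. Multiplication by $\omega_k$ turns $\nu_{k-1}$ into $\nu_k$, and round $k$ preserves $\nu_k$. By induction,
\begin{equation}\label{eq:jar}
\E[W_kf(s_k)]=\nu_k(f)\quad\text{for every }f .
\end{equation}
Taking $f=e^{-(\beta-\beta_k)H}$ gives $\E Z^*(\beta)=Z(\beta)$. Taking $f=e^{\beta_kE}\mathbf 1[H=E]$ gives the statement about the density of states. If $\eta=0$, the algorithm never uses $u_0$, so we may take $u_0\sim b$.
\end{proof}

\section{Spectral Gap of the Feedback Chain}\label{app:gap}

For a two-step sampler, let $\lambda$ be the largest eigenvalue on functions of mean zero. It equals the squared maximal correlation of $s$ and $t$~\cite{LWK}. Let $\lambda_g$ be the supremum of $\lambda$ for the pair $(x,g)$ of Eq.~\eqref{eq:joint}, over $\beta\in[0,\bmax]$. Let $\lambda_y$ be the supremum for the pair $(u,y)$ of Lemma~\ref{lem:noise}, over the programs $F=\beta H(g\circ\cdot)$. These include $F=0$. If $\eta=0$, then $\lambda_y=0$.

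\begin{lemma}\label{lem:round}
On functions of mean zero in $L^2(\nu_\beta)$, a round has operator norm at most $1-\frac17(1-\lambda_g)(1-\lambda_y)$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the operators of the two calls, so that the round is $AB$. Let $\Pi_x$ and $\Pi_g$ be the conditional expectations given $x$ and given $g$. Then $0\preceq A,B\preceq1$ and
\[
1-A\succeq(1-\lambda_y)(1-\Pi_x),\qquad 1-B\succeq(1-\lambda_y)(1-\Pi_g).
\]
Let $f$ have mean zero, and put $m=\|\Pi_xf\|^2+\|\Pi_gf\|^2$. The bound on the maximal correlation gives $\|\Pi_xf+\Pi_gf\|^2\le(1+\sqrt{\lambda_g})\,m$. Also $m\le\|f\|\,\|\Pi_xf+\Pi_gf\|$. Hence $m\le(1+\sqrt{\lambda_g})\|f\|^2$, and so
\[
\langle f,(2-A-B)f\rangle\ge\mu\|f\|^2,\qquad\mu=(1-\lambda_y)(1-\sqrt{\lambda_g}).
\]
Put $f'=Af$. Since $1-A^2\succeq A^2(1-A)$ and $1-B^2\succeq1-B$,
\[
\|f\|^2-\|Bf'\|^2=\langle f,(1-A^2)f\rangle+\langle f',(1-B^2)f'\rangle
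\ge\langle f',(2-A-B)f'\rangle\ge\mu\|Bf'\|^2 .
\]
Therefore $\|AB\|=\|BA\|\le(1+\mu)^{-1/2}\le1-(1-2^{-1/2})\mu$, by convexity on $0\le\mu\le1$. The claim follows from $1-\sqrt{\lambda_g}\ge(1-\lambda_g)/2$ and $(1-2^{-1/2})/2>1/7$.
\end{proof}

\begin{lemma}\label{lem:two}
Consider a two-step sampler in which $s$ takes finitely many values, and let $p(t|s)$ be the conditional density of $t$.
\begin{enumerate}
\item[(i)] If $\int\sqrt{p(t|s)p(t|s')}\ge c$ for all $s,s'$, then $\lambda\le1-c^2$.
\item[(ii)] Suppose $\lambda<1$. Suppose also that $\E\Var(\Phi\mid s)\le C\,\E\Var(f\mid t)$ for every $f(s)$, where $\Phi(t)=\E[f\mid t]$. Then $\lambda\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The transition probability from $s$ to $s'$ is $p(s')\int p(t|s)p(t|s')/p(t)$. By the Cauchy--Schwarz inequality it is at least $c^2p(s')$. The kernel is thus a mixture in which an independent draw has weight $c^2$.

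(ii) Let $f$ be a unit eigenfunction of mean zero with eigenvalue $\lambda$. Then $\E\Phi^2=\lambda$ and $\E[\Phi\mid s]=\lambda f$. So $\E\Var(\Phi\mid s)=\lambda(1-\lambda)$ and $\E\Var(f\mid t)=1-\lambda$. Divide by $1-\lambda$.
\end{proof}

\subsection{Arbitrary Models}

Under $b$, the probability that a spin equals $+1$ given all the others lies in $[\frac12(1-\tanh w),\frac12(1+\tanh w)]$. By averaging, the same holds given any subset of the others. Two binary laws in this range have overlap $\sum\sqrt{pp'}\ge1/\cosh w$. Revealing the coordinates of $g$ one at a time gives
\[
\sum_g\sqrt{b(g\circ x)\,b(g\circ x')}\ge\cosh^{-N}w\qquad\text{for all }x,x'.
\]
For the noise variables, $\int\cosh(y)\,r_a(dy)=1$. So the laws $e^{\pm y}r_a(dy)$ have overlap $\int r_a(dy)\ge1/\cosh2\eta$. Lemma~\ref{lem:two}(i) and $\cosh t\le e^{t^2/2}$ now give
\begin{equation}\label{eq:universal}
1-\lambda_g\ge e^{-Nw^2},\qquad1-\lambda_y\ge e^{-4M\eta^2}.
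\end{equation}

\subsection{Models with Bounded Susceptibility}

We use a standard Poincar\'e inequality. If a distribution is proportional to $\exp(-\sum_ac_az^a)$ and $\alpha=\max_i\sum_{a\ni i}(|a|-1)|c_a|<1$, then
\begin{equation}\label{eq:poincare}
\Var\Phi\le\frac1{4(1-\alpha)}\sum_i\E\big[\Phi(z^{(i)})-\Phi(z)\big]^2 .
\end{equation}
Indeed, flipping spin $i$ changes the heat-bath probability of spin $j$ by at most $\sum_{a\ni i,j}|c_a|$. By path coupling, a random single-site update contracts the expected Hamming distance by the factor $1-(1-\alpha)/N$. A coupling that contracts by $1-\tau$ implies a spectral gap of at least $\tau$~\cite[Theorem 13.1]{LevinPeres}. The Dirichlet form is at most $1/(4N)$ times the sum in Eq.~\eqref{eq:poincare}, which proves the inequality.

We also use the following. If the covariance matrix of $(O_i)$ has norm at most $\chi$, then
\begin{equation}\label{eq:bessel}
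\sum_i\Cov(f,O_i)^2\le\chi\Var f .
\end{equation}
To see this, apply the Cauchy--Schwarz inequality to $\Cov(f,\sum_ic_iO_i)$ with $c_i=\Cov(f,O_i)$.

\emph{Gauge variables.} Let $\Phi(g)=\E[f(x)\mid g]$ and $z=g\circ x$. Given $g$, the law of $z$ is $q_{\beta,g,0}$. Flipping $g_i$ reweights the conditional law of $x$ by $\rho_i(z)=b(z^{(i)})/b(z)$. This factor depends only on the spins in $S_i$ and lies in $[e^{-2w},e^{2w}]$. So $\rho_i=\cosh2w+O_i\sinh2w$ with $|O_i|\le1$, and
\[
|\Phi(g^{(i)})-\Phi(g)|=\frac{|\Cov(f,\rho_i\mid g)|}{\E[\rho_i\mid g]}\le\frac{e^{4w}-1}{2}\,|\Cov(f,O_i\mid g)| .
\]
Given $x$, the law $b(g\circ x)$ of $g$ satisfies Eq.~\eqref{eq:poincare} with $\alpha\le(\ell-1)w$. Average that inequality over $x$, and use Eq.~\eqref{eq:bessel} for each $g$. Lemma~\ref{lem:two}(ii) applies because $\lambda_g<1$ by Eq.~\eqref{eq:universal}. It gives
\begin{equation}\label{eq:lg}
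\lambda_g\le\frac{\chi\,(e^{4w}-1)^2}{16\,[1-(\ell-1)w]} .
\end{equation}

\emph{Noise variables.} Let $\Phi(y)=\E[f(u)\mid y]$. Given $y$, the law of $u$ is $q_{\beta,g,y}$. Changing $y_a$ by $t$, where $|t|\le4\eta$, reweights it by $1+u^a\tanh t$. So $\Phi$ changes by at most
\[
\frac{\tanh|t|}{1-\tanh|t|}\,|\Cov(f,u^a\mid y)|\le\frac{e^{8\eta}-1}2\,|\Cov(f,u^a\mid y)| .
\]
Given $u$, the $y_a$ are independent. The Efron--Stein inequality~\cite{BLM} bounds $\Var(\Phi\mid u)$ by half the sum over $a$ of the mean squared change when $y_a$ is resampled. With Eq.~\eqref{eq:bessel} and Lemma~\ref{lem:two}(ii), this gives
\begin{equation}\label{eq:ly}
\lambda_y\le\tfrac18\chi\,(e^{8\eta}-1)^2 .
\end{equation}

For $0\le t\le0.4$ we have $(e^t-1)^2\le1.52\,t^2$. Under the hypotheses of Theorem~\ref{thm:cost}(b), Eqs.~\eqref{eq:lg} and~\eqref{eq:ly} therefore give $\lambda_g+\lambda_y\le3.04\,\chi(w^2+4\eta^2)\le0.38$. Together with Eq.~\eqref{eq:universal}, this shows that in both cases of the theorem
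\begin{equation}\label{eq:gamma}
\gamma\le\tfrac17(1-\lambda_g)(1-\lambda_y).
\end{equation}

\section{Accuracy at All Temperatures}\label{app:anneal}

We now prove Theorem~\ref{thm:cost}. Related variance bounds for annealed importance sampling appear in Refs.~\cite{Neal,GTC}. We need one that is uniform in $\beta$, so we give the full argument.

Let $P_k$ be the kernel of round $k$, and let $\|\cdot\|_k$ be the norm of $L^2(\nu_k)$. By Lemma~\ref{lem:round} and Eq.~\eqref{eq:gamma}, both $P_k$ and its adjoint $P_k^\dagger$ contract functions of mean zero by $1-\gamma$. Until the last step we assume $s_0\sim\nu_0$. Put $r=\Delta R$ and $\varrho=1-\gamma/2$. Then
\[
r\le\gamma\varepsilon^2\delta/250,\qquad e^{-r}\le\omega_k\le e^r,\qquad(1-\gamma)e^{3r/2}\le\varrho .
\]

\emph{Step 1: increments.} Let $\sigma_k=\|\omega_k-1\|_{k-1}$, so that $1+\sigma_k^2=Z_{k+1}Z_{k-1}/Z_k^2$. The product over $k=1,\dots,K$ telescopes to $(Z_{K+1}/Z_K)/(Z_1/Z_0)\le e^r$. Hence
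\begin{equation}
\Sigma:=\sum_{k=1}^K\sigma_k^2\le e^r-1\le1.006\,r .
\end{equation}

\emph{Step 2: second moment.} Define $\psi_k$ by $\E[W_k^2f(s_k)]=\nu_k(\psi_kf)$ for all $f$. Then $\psi_0=1$ and $\psi_k=P_k^\dagger(\omega_k\psi_{k-1})$. Put $a_k=\nu_k(\psi_k)=\E W_k^2$, $e_k=\|\psi_k-a_k\|_k$ and $\bar a=\max_ka_k$. The Cauchy--Schwarz inequality gives
\[
a_k=\nu_{k-1}(\omega_k^2\psi_{k-1})\le a_{k-1}(1+\sigma_k^2)+(1+e^r)\,\sigma_ke_{k-1}.
\]
The mean minimizes the distance to constants, and $\|f\|_k\le e^{r/2}\|f\|_{k-1}$. So
\[
e_k\le(1-\gamma)\|\omega_k\psi_{k-1}-a_{k-1}\|_k\le\varrho\,(a_{k-1}\sigma_k+e_{k-1}).
\]
Since $e_0=0$, Young's convolution inequality gives $(\sum_ke_k^2)^{1/2}\le\bar a\,(2/\gamma-1)\sqrt\Sigma$. Summing the first recursion, we get
\[
\bar a\le1+2(1+e^r)\,\bar a\,\Sigma/\gamma\le1+4.1\,\bar a\,r/\gamma .
\]
As $r/\gamma\le1/250$, it follows that $\Var W_K\le5r/\gamma$.

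\emph{Step 3: a martingale.} Define $h_K=1$ and $h_{k-1}=\omega_kP_kh_k$. Then $\nu_k(h_k)=1$, and $Y_k=W_kh_k(s_k)=\E[W_K\mid s_0,\dots,s_k]$ is a martingale of mean one. Put $t=\varepsilon/4$. By Doob's inequality, the event $\mathcal G=\{\max_k|Y_k-1|\le t\}$ fails with probability at most $5r/(\gamma t^2)$.

Let $d_k=\|h_k-1\|_k$. The identity $h_{k-1}-1=(\omega_k-1)+\omega_kP_k(h_k-1)$ gives $d_{k-1}\le\sigma_k+\varrho d_k$. Since $d_K=0$, we get $\sum_kd_k^2\le4\Sigma/\gamma^2$. Put $m=\lceil1/\gamma\rceil\le2/\gamma$. Some residue class $\mathcal C\subseteq\{0,\dots,K\}$ modulo $m$ then satisfies $\sum_{k\in\mathcal C}d_k^2\le4.1\,r/\gamma$.

\emph{Step 4: uniformity.} Call $k\in\mathcal C$ \emph{bad} if $|h_k(s_k)-1|>t$. On $\mathcal G$, every $k\in\mathcal C$ that is not bad satisfies
\[
|\ln W_k|\le\ln\frac{1+t}{1-t}\le0.55\,\varepsilon .
\]
Also $W_0=1$, and $\ln W_k$ changes by at most $mr\le0.008\,\varepsilon$ in $m$ steps. So on $\mathcal G$, the first bad index has $W_k\ge e^{-0.558}>\frac12$. By Eq.~\eqref{eq:jar} and Chebyshev's inequality,
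\[
\Pr(\mathcal G\text{ and some index is bad})\le\sum_{k\in\mathcal C}2\,\E\big[W_k\mathbf 1[k\text{ is bad}]\big]
\le\sum_{k\in\mathcal C}\frac{2d_k^2}{t^2}\le\frac{8.2\,r}{\gamma t^2}.
\]
The total probability of failure is at most $14r/(\gamma t^2)\le0.9\,\delta$. Every $\beta\in[0,\bmax]$ lies at most $m\Delta$ above some $\beta_k$ with $k\in\mathcal C\cup\{0\}$. Over that distance $\ln(Z^*/Z)$ changes by at most $mr$. Outside the failure event, therefore, $|\ln Z^*-\ln Z|\le\varepsilon$ throughout.

\emph{Step 5: initialization.} We have $\min b\ge(1+e^{2w})^{-N}\ge e^{-N(1+2w)}$. The idle kernel is reversible, and its nontrivial eigenvalues lie in $[0,1-\gamma]$. After $n_0$ steps, the density of $u$ with respect to $b$ differs from $1$ by at most $(1-\gamma)^{n_0}/\min b\le\theta$. The same bound holds for the density of the whole trajectory with respect to the one started from $\nu_0$. So $\E Z^*$ changes by a factor within $1\pm\theta$, and the probability of failure is at most $1.1\times0.9\,\delta\le\delta$. \qed

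\section{Unknown Effective Temperature}\label{app:temp}

We prove Corollary~\ref{cor:temp}. A run at nominal inverse temperature $t$ is a run at true inverse temperature $\kappa t$. Equation~\eqref{eq:est} then reads $\ln Z^*(\kappa t)=N\ln2+\kappa T(t)$. The function $T$ is computed from the samples without knowing $\kappa$, and $|T(t)|\le tR$.

First run the algorithm on $-\sum_ix_i$ up to $t=\frac12$, with accuracy $\varepsilon'$ and $\delta=\frac18$. Then $T(\frac12)/N$ is within $2\varepsilon'/N$ of $f(\kappa)=\kappa^{-1}\ln\cosh(\kappa/2)$. On $[\frac12,2]$,
\[
f'(\kappa)=\kappa^{-2}\int_0^{\kappa/2}\frac{s\,ds}{\cosh^2s}\ge\frac1{8\cosh^21}\ge\frac1{20}.
\]
Let $\hat\kappa\in[\frac12,2]$ minimize $|f(\hat\kappa)-T(\frac12)/N|$. Then $|\hat\kappa-\kappa|\le80\varepsilon'/N$.

Next run the algorithm on $H$ up to $t=2\bmax$, with accuracy $\varepsilon/2$ and $\delta=\frac18$. Report $N\ln2+\hat\kappa\,T(\beta/\hat\kappa)$. Since $|d\ln Z/d\beta|\le R$, the error is at most $\varepsilon/2+4\bmax R\,|\hat\kappa-\kappa|$. The choice $\varepsilon'=\min\{1,\varepsilon N/(640\bmax R)\}$ makes this at most $\varepsilon$. Since $\varepsilon'=\Omega(\varepsilon)$, both runs use $O(N/(\gamma\varepsilon^2))$ calls. \qed

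\section{Random Gauges and the Lower Bound}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Given $g$, the spins $x_i$ are independent with means $\tanh(\beta+wg_i)$. Averaged over $g$, the mean energy is $-\frac N2[\tanh(\beta+w)+\tanh(\beta-w)]$. The samples are independent, so the exponent in Eq.~\eqref{eq:est} has variance $O(N\bmax^2/K)$. Its mean is a Riemann sum that converges to
\[
\frac N2\ln\frac{\cosh(\beta+w)\cosh(\beta-w)}{\cosh^2w}
=N\ln\cosh\beta+\frac N2\ln\big(1-\tanh^2\!\beta\,\tanh^2\!w\big).
\]
Since $Z(\beta)=(2\cosh\beta)^N$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Compare $H_0=0$ with $H_1(x)=-R\,\mathbf 1[x=x^\star]$, where $x^\star$ is uniformly random. Their partition functions at $\bmax$ are $2^N$ and $2^{N+1}-1$. The logarithms differ by at least $\ln\frac32>\frac25$. So the two transcripts of the algorithm must be at total variation distance at least $\frac12$.

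Couple the two runs. Under $H_0$ the transcript is independent of $x^\star$, and every call returns a sample of $b$. Under $H_1$, a call with gauge $g$ returns a mixture of $b$ and the point $z^\star=g\circ x^\star$. The weight of that point in the mixture is at most $\min\{1,2^Nb(z^\star)\}\le\sqrt{2^Nb(z^\star)}$. The average of this bound over $x^\star$ is
\[
\Big(\frac{1+1/\cosh w}{2}\Big)^{N/2}\le\Big(1-\frac{w^2}6\Big)^{N/2}\le e^{-Nw^2/12},
\]
where we used $1/\cosh w\le1-w^2/3$ for $w\le1$. An evaluation hits $x^\star$ with probability $2^{-N}\le e^{-Nw^2/12}$. With $S$ queries, the runs therefore separate with probability at most $Se^{-Nw^2/12}$. This must be at least $\frac12$.
\end{proof}

\section{Examples of Bounded Susceptibility}\label{app:chi}

The largest eigenvalue of a covariance matrix is at most its largest absolute row sum. Uniformly summable correlations therefore bound $\chi$. We give two explicit cases.

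\emph{High temperature.} Let the hardware graph have maximum degree $d$, and let $\sum_j|J_{ij}|\le J$ for all $i$. Suppose that
\[
\alpha=\bmax J+(\ell-1)w+2\eta d<1 .
\]
Then every distribution in Eq.~\eqref{eq:realized} satisfies Eq.~\eqref{eq:poincare} with this $\alpha$. Let $D$ bound both the number of spins in one observable and the number of observables of a family that contain a given spin. Apply Eq.~\eqref{eq:poincare} to $\sum_ic_iO_i$. Flipping spin $j$ changes this sum by at most $2\sum|c_i|$, taken over the at most $D$ observables that contain $j$. The Cauchy--Schwarz inequality then gives $\chi\le D^2/(1-\alpha)$.

\emph{Hard models at any temperature.} Let $\tilde H$ be any Ising model on $n$ spins, with partition function $\tilde Z$. Split $N=nL$ spins into $n$ blocks of size $L$, and let $H$ be $\tilde H$ evaluated on the block parities. Then $Z=2^{N-n}\tilde Z$, so $Z$ is as hard to approximate as $\tilde Z$~\cite{JS}.

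Let $V$ consist of fields of size at most $w\le\frac1{10}$, and let $\eta=0$. Under $b$, given any two spins $z_i$ and $z_j$, the block parities are independent and have means at most $w^{L-2}$ in absolute value. Hence, for every $\beta$ and $g$,
\[
(1-w^{L-2})^n\le\frac{\E_b[e^{-\beta H(g\circ z)}\mid z_i,z_j]}{2^{-n}\tilde Z(\beta)}\le(1+w^{L-2})^n .
\]
So the law of $(z_i,z_j)$ under Eq.~\eqref{eq:realized} is within a factor $1\pm O(nw^{L-2})$ of a product law. This gives $\chi\le1+O(Nnw^{L-2})$, which is at most $2$ for a suitable $L=O(\log n)$. These Hamiltonians have $2L$-body terms. They show that condition~\eqref{eq:threshold} does not by itself make the problem classically easy.

\begin{thebibliography}{99}
\bibitem{JS} M. Jerrum and A. Sinclair, Polynomial-time approximation algorithms for the Ising model, SIAM J. Comput. \textbf{22}, 1087 (1993).
\bibitem{Vuffray} M. Vuffray, C. Coffrin, Y. A. Kharkov, and A. Y. Lokhov, Programmable quantum annealers as noisy Gibbs samplers, PRX Quantum \textbf{3}, 020317 (2022).
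\bibitem{Nelson} J. Nelson, M. Vuffray, A. Y. Lokhov, T. Albash, and C. Coffrin, High-quality thermal Gibbs sampling with quantum annealing hardware, Phys. Rev. Applied \textbf{17}, 044046 (2022).
\bibitem{LP} T. Le and E. Pelofske, Partition function estimation using analog quantum processors, arXiv:2512.19685 (2025).
\bibitem{LYQ} H. Li, Z. Yao, and X. Qiu, Quantum annealing algorithms for estimating Ising partition functions, arXiv:2504.21666 (2025).
\bibitem{SVV} D. \v{S}tefankovi\v{c}, S. Vempala, and E. Vigoda, Adaptive simulated annealing: A near-optimal connection between sampling and counting, J. ACM \textbf{56}, 18 (2009).
\bibitem{Kol} V. Kolmogorov, A faster approximation algorithm for the Gibbs partition function, Proc. Mach. Learn. Res. \textbf{75}, 228 (2018).
\bibitem{HKLYZ} D. G. Harris, V. Kolmogorov, H. Liu, Y. Yin, and Y. Zhang, Near-optimal parallel approximate counting via sampling, arXiv:2604.01263 (2026).
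\bibitem{Guo} H. Guo, H. Liu, X. Yang, Y. Yin, and Y. Zhang, Optimal simulated annealing for partition function estimation, arXiv:2609.20337 (2026).
\bibitem{Albash} T. Albash, V. Martin-Mayor, and I. Hen, Analog errors in Ising machines, Quantum Sci. Technol. \textbf{4}, 02LT03 (2019).
\bibitem{Boixo} S. Boixo et al., Evidence for quantum annealing with more than one hundred qubits, Nat. Phys. \textbf{10}, 218 (2014).
\bibitem{Perdomo} A. Perdomo-Ortiz, B. O'Gorman, J. Fluegemann, R. Biswas, and V. N. Smelyanskiy, Determination and correction of persistent biases in quantum annealers, Sci. Rep. \textbf{6}, 18628 (2016).
\bibitem{Scriva} G. Scriva, E. Costa, B. McNaughton, and S. Pilati, Accelerating equilibrium spin-glass simulations using quantum annealers via generative deep learning, SciPost Phys. \textbf{15}, 018 (2023).
\bibitem{Jwa} S. Jwa, J. Kim, S. Kim, S. Lee, and W. Lee, Hardware-aware sampling and QPU-informed Monte Carlo with quantum annealers, arXiv:2611.17842 (2026).
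\bibitem{NDAR} F. B. Maciejewski, J. Biamonte, S. Hadfield, and D. Venturelli, Improving quantum approximate optimization by noise-directed adaptive remapping, arXiv:2404.01412 (2024).
\bibitem{Nishimori} H. Nishimori, Internal energy, specific heat and correlation function of the bond-random Ising model, Prog. Theor. Phys. \textbf{66}, 1169 (1981).
\bibitem{TW} M. A. Tanner and W. H. Wong, The calculation of posterior distributions by data augmentation, J. Am. Stat. Assoc. \textbf{82}, 528 (1987).
\bibitem{LWK} J. S. Liu, W. H. Wong, and A. Kong, Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes, Biometrika \textbf{81}, 27 (1994).
\bibitem{Murray} I. Murray, Z. Ghahramani, and D. J. C. MacKay, MCMC for doubly-intractable distributions, in Proc. UAI (2006).
\bibitem{LST} Y. T. Lee, R. Shen, and K. Tian, Structured logconcave sampling with a restricted Gaussian oracle, in Proc. COLT (2021).
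\bibitem{Oppenheim} I. Oppenheim, Local spectral expansion approach to high dimensional expanders part I: Descent of spectral gaps, Discrete Comput. Geom. \textbf{59}, 293 (2018).
\bibitem{CE} Y. Chen and R. Eldan, Localization schemes: A framework for proving mixing bounds for Markov chains, in Proc. FOCS (2022).
\bibitem{WL} F. Wang and D. P. Landau, Efficient, multiple-range random walk algorithm to calculate the density of states, Phys. Rev. Lett. \textbf{86}, 2050 (2001).
\bibitem{FS} A. M. Ferrenberg and R. H. Swendsen, Optimized Monte Carlo data analysis, Phys. Rev. Lett. \textbf{63}, 1195 (1989).
\bibitem{Jarzynski} C. Jarzynski, Nonequilibrium equality for free energy differences, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{Neal} R. M. Neal, Annealed importance sampling, Stat. Comput. \textbf{11}, 125 (2001).
\bibitem{Harris} A. B. Harris, Effect of random defects on the critical behaviour of Ising models, J. Phys. C \textbf{7}, 1671 (1974).
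\bibitem{LevinPeres} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed. (American Mathematical Society, 2017).
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Theorem 3.1.
\bibitem{GTC} W. Guo, M. Tao, and Y. Chen, Complexity analysis of normalizing constant estimation: from Jarzynski equality to annealed importance sampling and beyond, arXiv:2502.04575 (2025).
\end{thebibliography}

\end{document}
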